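# High-Dimensional Binary Variates: A Hessian-Free Proof of the Dual Convergence Rates, with a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Wu and Ye (2025) state convergence rates and limit laws for the maximum likelihood estimator (MLE) in a binary factor model with integrated covariates and factors. As printed, these theorems have a short proof, because their hypotheses contradict each other. Deleting the offending hypothesis does not rescue the rate theorem. Its factor bound fails in every model with integrated factors, and no estimator attains its coefficient bound in a simple Gaussian design. This paper therefore proves a corrected rate theorem for the unrestricted joint MLE, with the same powers of $N$ and $T$. The proof never differentiates the likelihood. The corrected conclusion is weaker than the printed one: it aligns the factors, omits an arbitrarily small fraction of units and dates, and loses a logarithm. Corrected limit laws are not proved.

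## 1 Introduction

Large factor models go back to Chamberlain and Rothschild (1983). Their inferential theory was developed by Bai (2003) for stationary factors and by Bai (2004) for integrated ones. Binary outcomes are treated by Chen, Fernández-Val and Weidner (2021), Wang (2022) and Gao et al. (2023). Recent analyses, such as Cui and Xu (2026) and Huang and Gu (2026), also work through the local curvature of the likelihood. Integrated regressors make curvature hard to use, since an observation carries appreciable information only while its index is near zero. For a single binary series, Park and Phillips (2000) showed that this produces two convergence rates, $T^{1/4}$ and $T^{3/4}$.

Kong, Wu and Ye (2025), henceforth KWY, study the panel version
$$
y_{it}=\Psi(z_{0it})+u_{it},\qquad z_{0it}=\beta_{0i}'x_{it}+\lambda_{0i}'f_{0t},\qquad i\le N,\ t\le T. \tag{1}
$$
The covariate $x_{it}\in\mathbb R^q$ is observed, the factor $f_{0t}\in\mathbb R^r$ is latent, and both are $I(1)$. Their Theorem 3.1 gives average convergence rates, and their Theorem 3.2 gives the accompanying limit laws. The argument described in their main text expands the score equations and inverts a Hessian of growing dimension. I have not seen their supplement, and I know of no other proof.

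This paper has three findings.

1. Both theorems are true as printed, because no model satisfies their assumptions (Proposition 1). This proves the full statements, but it has no statistical content.
2. The printed conclusion of the rate theorem cannot be proved from any consistent hypotheses that keep the integrated factors. Aligning the factors is not enough to repair it (Proposition 2).
3. A corrected rate theorem holds under primitive assumptions (Theorem 3.1). It falls short of the printed conclusion in the ways listed in Section 3.2.

The proof of the third result has two parts. A union bound shows that the fitted probabilities are accurate. On the observations whose index is near zero, two least-squares inequalities then recover the factors and the coefficients.

The tools are borrowed. The likelihood bound combines the bracketing argument of Wong and Shen (1995) with the sign-pattern count used for low-rank matrices by Srebro, Alon and Jaakkola (2004). Related likelihood bounds appear in Davenport et al. (2014) and Chardon, Pathak and Zhivotovskiy (2026). Lemma A.1 is a variant of results in Park and Phillips (2000), proved by the second-moment method of Jeganathan (2004) and Wang and Phillips (2009). Lemma A.3 is due to Cohen et al. (2015). Lemma A.4 follows the pattern of Mendelson's (2015) small-ball method, and the lower bound uses the random signs of Assouad (1983).

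Section 2 sets out the model and the estimator, Section 3 states the results, and Section 4 concludes. All proofs are in the Supplementary Material below.

*Notation.* $\|\cdot\|$ is the Euclidean or Frobenius norm, $\rho_{\min}$ is the smallest eigenvalue, and $a\wedge b=\min(a,b)$. Positive constants $c,C$ may change from line to line but do not depend on $i,t,N,T$. "W.p.a.1" means with probability tending to one. Throughout, $q,r\ge1$ and
$$
C_{NT}^2=N\wedge T,\qquad \omega_{NT}=\frac{\sqrt T\log(NT)}{C_{NT}^2},\qquad D_T=\operatorname{diag}(T^{1/4},T^{3/4}I_{q+r-1}).
$$

## 2 Models and Estimation Procedure

### 2.1 Model Setup

Given all covariates and factors, the $y_{it}$ are independent Bernoulli variables with means $\Psi(z_{0it})$. Write $\alpha_{0i}=(\beta_{0i}',\lambda_{0i}')'$ and $g_{0it}=(x_{it}',f_{0t}')'$. Let $Q_i$ be an orthogonal matrix with first column $\alpha_{0i}/\|\alpha_{0i}\|$. Assumptions 1–5 of KWY are called KWY1–KWY5 here.

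**Definition 1.** A vector process $X_t$ is a *standard integrated process* if $X_t-X_{t-1}=\sum_{k\ge0}\Pi_k\varepsilon_{t-k}$ and the following hold:

- $\sum_k k\|\Pi_k\|<\infty$, and $\Pi(1)=\sum_k\Pi_k$ is nonsingular.
- The $\varepsilon_t$ are i.i.d., centered and absolutely continuous, with finite variance. Their characteristic function satisfies $\varphi(u)=O(\|u\|^{-\kappa})$ at infinity for some $\kappa>0$.
- The innovations $(\varepsilon_t)_{t\ge1}$ are independent of $(X_0,(\varepsilon_t)_{t\le0})$.

**Assumption 1** (Integrated Processes). The processes $(x_{it})_t$, $i\ge1$, are independent copies of one standard integrated process. The process $(f_{0t})_t$ is a standard integrated process independent of them.

**Assumption 2** (Coefficients and Loadings). The $\alpha_{0i}$ are nonrandom. For some $C_0\ge1$, we have $\|\alpha_{0i}\|\le C_0$ and $\|\beta_{0i}\|\ge1/C_0$ for all $i$, and $N^{-1}\sum_i\lambda_{0i}\lambda_{0i}'\succeq I_r/C_0$ for large $N$.

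**Assumption 3** (Link Function). $\Psi$ is a distribution function with a continuous, positive density.

**Assumption 4** (Sample Sizes). $N,T\to\infty$ and $\omega_{NT}\to0$.

Three conditions here are not explicit in KWY: the independence in Assumption 1, the lower bound on $\|\beta_{0i}\|$, and positivity of the density. Logit and probit satisfy Assumption 3, and KWY4(iv) implies Assumption 4. The function classes in KWY3, the rest of KWY4 and the Hessian conditions in KWY5 are not needed.

### 2.2 Estimation Procedure

For $A=(\alpha_1,\dots,\alpha_N)'$ and $F=(f_1,\dots,f_T)'$, put $z_{it}=\beta_i'x_{it}+\lambda_i'f_t$ and
$$
\log L(A,F)=\sum_{i,t}\big[y_{it}\log\Psi(z_{it})+(1-y_{it})\log(1-\Psi(z_{it}))\big].
$$
KWY normalize the MLE so that $\hat F'\hat F=T^2I_r$ and $\sum_i\hat\lambda_i\hat\lambda_i'$ is diagonal. A maximizer need not exist, so I allow any estimator satisfying
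$$
\log L(\hat A,\hat F)\ge\log L(A_0,F_0)-(N+T). \tag{2}
$$
By the singular value decomposition, the normalization does not restrict the fitted indices. Hence (2) covers every maximizer and every point within $N+T$ of the supremum. The estimator is not assumed to be bounded or close to the truth.

## 3 Main Results

### 3.1 The Theorems as Printed

In squared form, Theorem 3.1 of KWY asserts that under KWY1–KWY5,
$$
\frac1N\sum_{i=1}^N\|D_TQ_i'(\hat\alpha_i-\alpha_{0i})\|^2=O_P\Big(\frac{T}{C_{NT}^2}\Big),\qquad
\frac1T\sum_{t=1}^T\frac{\|\hat f_t-f_{0t}\|^2}{t^{\delta}}=O_P\Big(\frac1{C_{NT}^{2}}\Big). \tag{3}
$$
Let $K=\dot\Psi^2/(\Psi(1-\Psi))$. Condition KWY4(i) specifies $\delta\in(1/4,3/4)$ by $EK(\sigma Z)\asymp\sigma^{-2\delta}$ as $\sigma\to\infty$, where $Z$ is standard normal. Since $\sigma EK(\sigma Z)\to(2\pi)^{-1/2}\int K$, necessarily $\delta=1/2$.

KWY3(i) concerns the function $K_2$, which in the notation of Park and Phillips (2000) is $K_2(z)=z^2K(z)$. For this function, KWY4(v) requires
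$$
T^{-1/2}\sum_{t=1}^T t^\delta K_2(z_{0it}/\|\alpha_{0i}\|)=O_P(1). \tag{4}
$$

**Proposition 1.** *Under KWY1 and KWY3, the left side of (4) tends to infinity in probability for every $\delta>1/4$. Thus KWY1–KWY5 are inconsistent, and Theorems 3.1 and 3.2 of KWY hold vacuously.*

The index visits a fixed interval about $\sqrt T$ times, which leaves no room for the weight $t^\delta$. The next result shows that the conclusion (3) must change as well.

**Proposition 2.**

(i) *Suppose $F_0'F_0/T^2\to_D\int_0^1WW'$ for a nondegenerate Brownian motion $W$, as in KWY2(ii). If $\hat F'\hat F=T^2I_r$ and $0\le\delta<1$, the second average in (3) tends to infinity in probability.*

(ii) *Take the logit link, $q=2$, $r=1$ and $N=T$. Let all coordinates of the covariates and the factor be independent standard Gaussian random walks started at zero. Set*
$$
\lambda_{0i}=\mathbb I_{\{i\text{ even}\}},\qquad \beta_{0i}=(1,s_i/\sqrt i)',\qquad s_i\in\{-1,1\}.
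$$
*For every estimator of the $\beta_{0i}$, even one that uses $F_0$, there is a fixed sign sequence such that the first average in (3) exceeds $cT^{1/4}$ w.p.a.1 along a subsequence. This holds however the $\hat\lambda_i$ are chosen or aligned.*

In the setting of (ii), the bound claimed in (3) is $O_P(1)$. Any hypothesis strong enough to give that bound must therefore exclude one of these Gaussian designs. The obstruction is a vanishing fraction of units whose indices leave zero early and do not return.

### 3.2 Corrected Rates for Nonstationary Models

For an invertible $r\times r$ matrix $R$, define
$$
\tilde f_t=R\hat f_t,\qquad\tilde\lambda_i=(R')^{-1}\hat\lambda_i,\qquad\tilde\alpha_i=(\hat\beta_i',\tilde\lambda_i')'.
$$
This alignment leaves every fitted index unchanged.

**Theorem 3.1.** *Let Assumptions 1–4 and (2) hold. For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that, for large $N$ and $T$, the following holds with probability at least $1-\epsilon$. There are an invertible $R$, a set $\mathcal I$ of at least $(1-\epsilon)N$ units, and a set $\mathcal T$ of at least $(1-\epsilon)T$ dates for which*
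$$
\frac1N\sum_{i\in\mathcal I}\|D_TQ_i'(\tilde\alpha_i-\alpha_{0i})\|^2\le C_\epsilon\frac{T\log(NT)}{C_{NT}^2},\qquad
\frac1T\sum_{t\in\mathcal T}\frac{\|\tilde f_t-f_{0t}\|^2}{t^{1/2}}\le C_\epsilon\frac{\log(NT)}{C_{NT}^2}.
$$

Apart from the logarithm, these are the rates in (3). When $N\ge T$, the coefficient rates are $T^{1/4}$ along $\alpha_{0i}$ and $T^{3/4}$ orthogonally to it, up to a factor $\sqrt{\log(NT)}$.

The conclusion differs from (3) in four ways. Alignment and the omission of some units are necessary, by Proposition 2. The omission of some dates and the logarithm are costs of this proof, and I have not shown them to be necessary.

Collective consistency over all units and dates follows at once.

**Corollary 3.1.** *Under the conditions of Theorem 3.1,*
$$
\inf_R\Big\{\frac1N\sum_{i=1}^N\big(\|\tilde\alpha_i-\alpha_{0i}\|^2\wedge1\big)+\frac1T\sum_{t=1}^T\big(\|\tilde f_t-f_{0t}\|^2\wedge1\big)\Big\}\to_P0 .
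$$

Indeed, on the event of the theorem the infimum is at most $2C_\epsilon\omega_{NT}+2\epsilon$.

## 4 Conclusion

The main nonstationary theorems of KWY hold only vacuously. The dual rates they describe are nevertheless attained by the joint MLE, up to a logarithm and outside a small fraction of the panel. The proof needs no score expansion, no inverse of the joint Hessian and no preliminary localization. Removing the logarithm and proving limit laws for the aligned estimator are left open here.

## Supplementary Material

Besides textbook probability, the proofs use three published facts.

**(F1)** (Phillips and Solo, 1992.) For a standard integrated process, $X_{[Ts]}/\sqrt T$ converges weakly to a Brownian motion $W(s)$ with positive definite covariance.

**(F2)** (Warren, 1968; Goldberg and Jerrum, 1995.) If $m\ge d$, then $m$ real polynomials of degree at most $k$ in $d$ variables realize at most $(8ekm/d)^d$ sign vectors in $\{-1,0,1\}^m$.

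**(F3)** (Maurer, 2016.) Let $h_i:\mathbb R^J\to\mathbb R$ be $b$-Lipschitz, and let $Y_i(a)\in\mathbb R^J$ be indexed by $a$. For independent Rademacher signs,
$$
E\sup_a\sum_i\sigma_ih_i(Y_i(a))\le\sqrt2\,b\,E\sup_a\sum_{i,j}\sigma_{ij}Y_{ij}(a).
$$

In every dimension, $\chi(u)=\max(1-\|u\|,0)$.

### A.1 Integrated Processes and the Proof of Proposition 1

**Lemma A.1.** *Let $X_t$ be a standard integrated process, and let $\mathcal F_s$ be generated by $X_0$ and the innovations up to date $s$.*

(a) *If $\|u\|=1$, $a\in\mathbb R$, $b\ge1$ and $0\le s<t$, then $P(|u'X_t-a|\le b\mid\mathcal F_s)\le Cb/\sqrt{t-s}$.*

(b) *If $t_j/T\to s_j$ with $0<s_1<\dots<s_k\le1$, the density of $(X_{t_j}/\sqrt T)_{j\le k}$ converges uniformly to that of $(W(s_j))_{j\le k}$.*

(c) *In dimension at least two, let $Q_T\to Q$ be orthogonal matrices. Split $Q_T'X_t=(h_{1t},h_{2t})$ and $Q'W=(H_1,H_2)$ after the first coordinate. Let $\ell(s)$ be the occupation density of $H_1$ at zero up to time $s$. For continuous, compactly supported $\phi$,*
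$$
T^{-1/2}\sum_{t=1}^T\phi(h_{1t},h_{2t}/\sqrt T)\to_D\int_0^1\!\int_{\mathbb R}\phi(m,H_2(s))\,dm\,d\ell(s).
$$

(d) *For $\phi(u)=\chi(u)uu'$, the limit in (c) is almost surely positive definite.*

*Proof.* For some $c>0$, we have $|\varphi(u)|\le(1+\|u\|^2)^{-c}$ for all $u$. This follows near zero from the nonsingular covariance, on compact annuli from $|\varphi|<1$, and at infinity from Definition 1. For $1\le l\le t$, the coefficient of $\varepsilon_l$ in $X_t$ is $S_{t-l}$, where $S_n=\sum_{k\le n}\Pi_k\to\Pi(1)$.

(a) When $t-s$ is large, at least half the vectors $S_n'u$, $n<t-s$, have norm at least $c$. The conditional characteristic function of $u'X_t$ at $v$ is then bounded in modulus by $(1+cv^2)^{-c(t-s)}$. Its integral is $O((t-s)^{-1/2})$, which bounds the conditional density. For bounded $t-s$ the claim is trivial.

(b) Put $t_0=0$ and $u=(u_1,\dots,u_k)$. For $l$ in the first half of $(t_{j-1},t_j]$, the coefficient of $\varepsilon_l$ in $\sum_n u_n'X_{t_n}$ is $\Pi(1)'(u_j+\dots+u_k)+o(1)\|u\|$, uniformly. For some $j$ this has norm at least $c\|u\|$. The characteristic function of the normalized vector is therefore bounded by $(1+c\|u\|^2/T)^{-cT}$. This bound decreases in $T$ and is eventually integrable. Now apply (F1), dominated convergence and Fourier inversion.

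(c) By the Cramér–Wold device, take $\phi$ scalar. For $T^{-1/2}\le b\le1$, set
$$
U_T(b)=\frac1{bT}\sum_t\phi\Big(\frac{h_{1t}}{b\sqrt T},\frac{h_{2t}}{\sqrt T}\Big).
$$
Let $b_T,b_T'\to0$ in this range, and expand $E[U_T(b_T)U_T(b_T')]$. By (a), the diagonal terms total $O(T^{-1/2})$, and a term with dates $s<t$ is at most $CT^{-1}(s(t-s))^{-1/2}$ in absolute value. If $(s/T,t/T)\to(s_1,s_2)$ with $0<s_1<s_2$, then by (b), $T^2$ times that term tends to
$$
\int\phi(m,y)\phi(m',y')\,p_{s_1,s_2}(0,y;0,y')\,dm\,dy\,dm'\,dy',
$$
where $p_{s_1,s_2}$ is the density of $(Q'W(s_1),Q'W(s_2))$. By dominated convergence, the expectation has a limit that does not depend on the two sequences. Hence $U_T(T^{-1/2})-U_T(b_T)\to0$ in $L^2$.

For fixed $b$, (F1) gives $U_T(b)\to_D b^{-1}\int_0^1\phi(H_1/b,H_2)\,ds$. As $b\to0$, this tends almost surely to the stated limit, by the occupation formula and continuity of local time. Choosing $b_T\to0$ slowly enough proves (c).

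(d) A null vector $(\gamma_1,\gamma_2)$ satisfies $\gamma_1m+\gamma_2'H_2(s)=0$ for all small $|m|$ and all small $s$ in the support of $d\ell$. Thus $\gamma_1=0$. On that support, $H_2$ equals its residual from regression on $H_1$, which is a nondegenerate Brownian motion independent of $H_1$. Choose support points $s_n\downarrow0$ as functions of $H_1$. Almost surely every tail of the sequence $H_2(s_n)$ spans the whole space, so $\gamma_2=0$. ∎

**Proof of Proposition 1.** Put $h_t=z_{0it}/\|\alpha_{0i}\|$. Under KWY1, $g_{0it}-g_{0i0}$ is a standard integrated process. For any open interval $I$, apply Lemma A.1(c) with $0\le\phi(m,y)\le\mathbb I_{\{m\in I\}}$ and $\int\phi(m,0)\,dm>0$. The limit is positive, because $\ell(s)>0$ for all $s>0$. So $h_t-h_0$ visits $I$ at least $T^{9/20}$ times w.p.a.1.

The same holds for $h_t$. Indeed, $h_0=O_P(1)$, and for bounded $h_0$ the interval $I-h_0$ contains one of finitely many fixed intervals.

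The function $K_2$ is continuous, nonnegative and not identically zero, so $K_2\ge c$ on some interval $I$. The $j$th visit to $I$ occurs no earlier than date $j$. Therefore, w.p.a.1,
$$
T^{-1/2}\sum_t t^\delta K_2(h_t)\ge cT^{-1/2}\sum_{j\le T^{9/20}}j^{1/4}\ge cT^{1/16}.\qquad∎
$$

### A.2 The Fitted Indices

Assumptions 1–4 and (2) are in force in Sections A.2–A.4. Write $\Delta_{it}=\hat z_{it}-z_{0it}$ and
$$
\mathcal E_i=T^{-1/2}\sum_t\mathbb I_{\{|z_{0it}|\le C_0\}}(\Delta_{it}^2\wedge1).
$$

**Lemma A.2.** *W.p.a.1, $N^{-1}\sum_i\mathcal E_i\le C\omega_{NT}$.*

*Proof.* Condition on the covariates and factors, and put $n=NT$. Classify the parameters $(A,F)$ by the signs of
$$
z_{it}-\Psi^{-1}(k/n^2),\qquad i\le N,\ t\le T,\ 1\le k<n^2.
$$
These are quadratic polynomials in $N(q+r)+Tr$ variables. By (F2), the number $J$ of classes satisfies $\log J\le C(N+T)\log n$. Within a class, each $\Psi(z_{it})$ varies by at most $n^{-2}$.

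Choose a representative of each class. Let $\pi_{it}(\cdot)$ be its Bernoulli mass functions, and let $\pi^0_{it}(\cdot)$ be the true ones. Put
$$
Y=\prod_{i,t}\Big(\frac{\pi_{it}(y_{it})+n^{-2}}{\pi^0_{it}(y_{it})}\Big)^{1/2},\qquad S=\sum_{i,t}(\pi_{it}(1)-\pi_{it}^0(1))^2.
$$
Since $\sqrt{ab}+\sqrt{(1-a)(1-b)}\le1-(a-b)^2/4$, the $(i,t)$ factor has mean at most $1-(\pi_{it}(1)-\pi^0_{it}(1))^2/4+2/n$. Thus $EY\le e^{2-S/4}$. By Markov's inequality and a union bound, with probability at least $1-1/n$ every class satisfies
$$
\log Y\le2-S/4+\log(nJ).
$$
For the class containing the estimator, (2) gives $\log Y\ge-(N+T)/2$. Consequently,
$$
\sum_{i,t}(\Psi(\hat z_{it})-\Psi(z_{0it}))^2\le C(N+T)\log n.
$$
When $|z_{0it}|\le C_0$, Assumption 3 bounds the summand below by $c(\Delta_{it}^2\wedge1)$. Divide by $N\sqrt T$. ∎

### A.3 Information in the Cross Section

Fix $\tau\in(0,1/2]$. Call weights $w_t\in[0,1]$ and vectors $\psi_t\in\mathbb R^k$, with $k\le2r$, *admissible* if
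$$
\#\{t:w_t<1\}\le\tau T,\qquad T^{-1}\sum_t\psi_t\psi_t'=I_k,\qquad\max_t\|\psi_t\|^2\le2r/\tau.
$$
The next lemma removes the need for any prior bound on $\hat F$.

**Lemma A.3** (Cohen et al., 2015). *For any $\phi_1,\dots,\phi_T\in\mathbb R^{2r}$ there is an admissible pair $(w,\psi)$ such that every sequence $(w_tu'\phi_t)_t$, $u\in\mathbb R^{2r}$, has the form $(v'\psi_t)_t$.*

*Proof.* Let $\bar l=2r/(\tau T)$. For $\nu>0$, put
$$
l_t(w)=w_t^2\phi_t'\Big(\nu I+\sum_sw_s^2\phi_s\phi_s'\Big)^{-1}\phi_t.
$$
Maximize $\sum_tw_t$ over the nonempty compact set $\{w\in[0,1]^T:\max_tl_t\le\bar l\}$. Raising $w_t$ cannot raise $l_s$ for $s\ne t$, so $w_t<1$ forces $l_t=\bar l$. Since $\sum_tl_t\le2r$, there are at most $\tau T$ such dates. By Cauchy–Schwarz,
$$
(w_tu'\phi_t)^2\le\bar l\Big(\nu\|u\|^2+\sum_s(w_su'\phi_s)^2\Big).
$$
Let $\nu\to0$ along a subsequence on which $w$ converges. Both properties pass to the limit. Take the coordinates of $\psi$ to be a basis of the space of sequences $(w_tu'\phi_t)_t$, orthonormal for the average over $t$. The last display becomes $(v'\psi_t)^2\le\bar lT\|v\|^2$. ∎

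Let the columns of $P_i$ be an orthonormal basis of $\beta_{0i}^\perp\subset\mathbb R^q$; this matrix is empty when $q=1$. For an admissible pair, define
$$
\xi_{it}=\begin{pmatrix}z_{0it}\\P_i'x_{it}/\sqrt T\end{pmatrix},\qquad
\zeta_t(\xi)=\begin{pmatrix}w_t\xi\\\psi_t\end{pmatrix},\qquad
\Gamma_i=T^{-1/2}\sum_t\chi(\xi_{it})\zeta_t(\xi_{it})\zeta_t(\xi_{it})',
$$
and put $m_i=\rho_{\min}(\Gamma_i)\wedge1$. Let $\mathcal F_{is}$ be the filtration of the $i$th covariate. Since $\|\beta_{0i}\|\ge1/C_0$, Lemma A.1(a) gives a constant $C_1$, not depending on $F_0$, such that
$$
P(|z_{0it}|\le C_0\mid\mathcal F_{is},F_0)\le C_1/\sqrt{t-s},\qquad0\le s<t. \tag{A.1}
$$

**Lemma A.4.** *Fix $C_2$, and condition on any $F_0$ with $\max_t\|f_{0t}\|\le C_2\sqrt T$. There is $c=c(\tau,C_2)>0$ such that, w.p.a.1 uniformly in such $F_0$,*
$$
N^{-1}\sum_im_i\lambda_{0i}\lambda_{0i}'\succeq cI_r\quad\text{for all admissible pairs simultaneously.}
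$$

*Proof.* All expectations are conditional on $F_0$. It suffices to treat one value of $k$. Put $d=q+k$.

*The mean.* Since $\chi$ is even, the matrix
$$
\bar\Gamma=T^{-1}\sum_t\int\chi(\xi)\zeta_t(\xi)\zeta_t(\xi)'\,d\xi
$$
is block diagonal, with blocks $(T^{-1}\sum_tw_t^2)\int\chi(\xi)\xi\xi'd\xi$ and $(\int\chi)I_k$. Hence $\det\bar\Gamma\ge c$. For a tuple of dates $\mathbf t=(t_1,\dots,t_d)$, let
$$
G_{\mathbf t}(\xi_1,\dots,\xi_d)=\det\big(\zeta_{t_1}(\xi_1),\dots,\zeta_{t_d}(\xi_d)\big)^2\prod_j\chi(\xi_j).
$$
The Cauchy–Binet formula, in its integral and finite forms, gives
$$
d!\det\bar\Gamma=T^{-d}\sum_{\mathbf t}\int G_{\mathbf t},\qquad
d!\det\Gamma_i=T^{-d/2}\sum_{\mathbf t}G_{\mathbf t}(\xi_{it_1},\dots,\xi_{it_d}).
$$
The integrals are uniformly bounded. So, for a small fixed $\nu>0$ and large $T$, at least half of the first sum comes from tuples in which $0,t_1,\dots,t_d$ are pairwise at least $\nu T$ apart.

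The affine map $x_{it}/\sqrt T\mapsto\xi_{it}$ has Jacobian $\sqrt T\|\beta_{0i}\|$, and the preimage of the unit ball lies in a fixed ball. By Lemma A.1(b), for separated tuples the density of $(\xi_{it_j})_{j\le d}$ is at least $cT^{-d/2}$ on the support of $G_{\mathbf t}$. The bound is uniform because the separated values of $\mathbf t/T$ lie in a compact set of tuples with distinct positive entries. Comparing the two sums gives $E\det\Gamma_i\ge c$.

Let $V_i=\#\{t:|z_{0it}|\le C_0\}$. Ordering the dates and iterating (A.1) gives $EV_i^n\le n!(1+2C_1\sqrt T)^n$. Thus $\operatorname{tr}\Gamma_i\le CV_i/\sqrt T$ has bounded moments of every order. Since
$$
\det\Gamma_i\le m_i^{1/2}(1+\operatorname{tr}\Gamma_i)^d,
$$
Cauchy–Schwarz yields $Em_i\ge c$. By Assumption 2, the claimed inequality holds with $Em_i$ in place of $m_i$.

*The fluctuation.* For $j\le l$, entry $(j,l)$ of $\Gamma_i$ has the form $T^{-1/2}\sum_ta_t^{jl}X_{it}^{jl}$. Here $|a_t^{jl}|\le C$, and $a_t^{jl}$ depends only on $(w,\psi)$. The variable $X_{it}^{jl}$ is a fixed function of $\xi_{it}$, with $|X_{it}^{jl}|\le\mathbb I_{\{|z_{0it}|\le C_0\}}$.

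Let $a$ range over the whole cube $|a_t^{jl}|\le C$. Each entry of $\pm m_i\lambda_{0i}\lambda_{0i}'$ is a Lipschitz function of the symmetric matrix $\Gamma_i$ and vanishes at $a=0$. The units are conditionally independent. Symmetrization, (F3) and (A.1) therefore give
$$
\begin{aligned}
E\sup_a\Big\|\frac1N\sum_i(m_i-Em_i)\lambda_{0i}\lambda_{0i}'\Big\|
&\le\frac C{N\sqrt T}\sum_{j\le l}\sum_tE\Big|\sum_i\sigma_{ijl}X_{it}^{jl}\Big|\\
&\le\frac C{N\sqrt T}\sum_t\Big(\frac N{\sqrt t}\Big)^{1/2}\le\frac{CT^{1/4}}{\sqrt N}\to0.
\end{aligned}
$$
Markov's inequality completes the proof. ∎

### A.4 Proof of Theorem 3.1

**Step 1: constants and events.** Put
$$
\eta_{it}=T^{1/4}D_T^{-1}Q_i'g_{0it},\qquad\Gamma_i^0=T^{-1/2}\sum_t\chi(\eta_{it})\eta_{it}\eta_{it}'.
$$
There is $\mu>0$ such that $\sup_iP(\rho_{\min}(\Gamma_i^0)<2\mu)\le\epsilon^2/9$ for large $T$. Otherwise this would fail along sequences $\mu_n\to0$, $T_n\to\infty$ and $i_n$, with $Q_{i_n}$ convergent. All the processes $(g_{0it})_t$ have the same law, so this would contradict Lemma A.1(c) and (d).

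Choose $\tau\le\epsilon/2$ with $18C_1\sqrt\tau\le\mu\epsilon$. By (F1), choose $C_2$ with $P(\max_t\|f_{0t}\|>C_2\sqrt T)\le\epsilon/3$. From now on, constants may depend on $\epsilon$.

Let $n_t=\#\{i:|z_{0it}|\le C_0\}$. For large $N$ and $T$, with probability at least $1-\epsilon$:

- The conclusions of Lemmas A.2 and A.4 hold.
- At most $\epsilon N/3$ units have $\rho_{\min}(\Gamma_i^0)<2\mu$.
- For every $t\le T$, $n_t\le2C_1N/\sqrt t$.

The second statement fails with probability at most $\epsilon/3$, by Markov's inequality. The third fails with probability at most $T\exp(-C_1N/(3\sqrt T))\to0$, by (A.1) and Chernoff's bound conditional on $F_0$. The rest of the proof is deterministic on this event.

**Step 2: the factors.** Apply Lemma A.3 to $\phi_t=(\hat f_t',f_{0t}')'$. Write $\hat\beta_i=a_i\beta_{0i}+P_ib_i$. Then
$$
\Delta_{it}=(a_i-1)z_{0it}+b_i'P_i'x_{it}+\big(\hat\lambda_i'\hat f_t-a_i\lambda_{0i}'f_{0t}\big).
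$$
After multiplication by $w_t$, the last bracket equals $v_i'\psi_t$ for some $v_i$. Thus
$$
w_t\Delta_{it}=\gamma_i'\zeta_t(\xi_{it}),\qquad\gamma_i=(a_i-1,\sqrt T\,b_i',v_i')'.
$$
Where $\chi(\xi_{it})>0$, we have $|z_{0it}|\le1$ and $\|\zeta_t(\xi_{it})\|\le C$. There,
$$
\frac{|\gamma_i'\zeta_t(\xi_{it})|}{\max(1,\|\gamma_i\|)}\le C(|\Delta_{it}|\wedge1).
$$
Squaring and summing with weights $T^{-1/2}\chi(\xi_{it})$ gives
$$
m_i(\|\gamma_i\|^2\wedge1)\le C\mathcal E_i. \tag{A.2}
$$
Let $\mathcal J=\{i:\|\gamma_i\|\le1/2\}$. By (A.2) and Lemma A.2, $N^{-1}\sum_{i\notin\mathcal J}m_i\le C\omega_{NT}\to0$. So the inequality of Lemma A.4 remains true, with a smaller $c$, when its sum is restricted to $\mathcal J$.

Let $R$ minimize $\sum_tw_t^2\|R\hat f_t-f_{0t}\|^2$, and put $e_t=R\hat f_t-f_{0t}$. By linearity, $-\lambda_{0i}'e_t$ is the residual from the weighted regression of $\lambda_{0i}'f_{0t}$ on $\hat f_t$. For $i\in\mathcal J$ we have $a_i\ge1/2$. Comparison with the coefficient $\hat\lambda_i/a_i$ gives
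$$
T^{-1}\sum_tw_t^2(\lambda_{0i}'e_t)^2\le\|v_i\|^2/a_i^2\le4\|\gamma_i\|^2.
$$
Multiply by $m_i/N$ and sum over $\mathcal J$. Lemma A.4 on the left, and (A.2) with Lemma A.2 on the right, yield
$$
T^{-1}\sum_tw_t^2\|e_t\|^2\le C\omega_{NT}. \tag{A.3}
$$
Invertible matrices are dense, so after doubling $C$ we may take $R$ invertible in (A.3).

Set $\mathcal T=\{t>\tau T:w_t=1\}$. This omits at most $2\tau T\le\epsilon T$ dates. Since $t^{-1/2}\le(\tau T)^{-1/2}$ on $\mathcal T$, (A.3) gives the factor bound.

**Step 3: the coefficients.** If $\chi(\eta_{it})>0$, then $\|\eta_{it}\|\le1$ and $|z_{0it}|\le C_0$. Averaged over $i$, the omitted dates therefore contribute to $\operatorname{tr}\Gamma_i^0$ at most
$$
\frac1{N\sqrt T}\sum_{t\notin\mathcal T}n_t\le\frac{2C_1}{\sqrt T}\cdot2\sqrt{2\tau T}\le\frac{\mu\epsilon}3.
$$
Their contribution exceeds $\mu$ for at most $\epsilon N/3$ units. Hence a set $\mathcal I_0$ of at least $(1-2\epsilon/3)N$ units satisfies
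$$
T^{-1/2}\sum_{t\in\mathcal T}\chi(\eta_{it})\eta_{it}\eta_{it}'\succeq\mu I. \tag{A.4}
$$

Put $\vartheta_i=T^{-1/4}D_TQ_i'(\tilde\alpha_i-\alpha_{0i})$. Then
$$
\Delta_{it}=\vartheta_i'\eta_{it}+\tilde\lambda_i'e_t,\qquad\|\tilde\lambda_i\|\le C_0+\|\vartheta_i\|.
$$
Let $\bar\vartheta_i=\vartheta_i/\max(1,\|\vartheta_i\|)$. Where $\chi(\eta_{it})>0$, the quantity $|\bar\vartheta_i'\eta_{it}|$ is at most $1$ and at most $|\Delta_{it}|+C\|e_t\|$. Therefore
$$
(\bar\vartheta_i'\eta_{it})^2\le2(\Delta_{it}^2\wedge1)+C\|e_t\|^2.
$$
Sum with weights $\chi(\eta_{it})/(N\sqrt T)$ over $\mathcal I_0\times\mathcal T$. Using (A.4), Lemma A.2, (A.3) and $n_t\le CN/\sqrt T$ on $\mathcal T$, we obtain
$$
\frac\mu N\sum_{i\in\mathcal I_0}(\|\vartheta_i\|^2\wedge1)\le\frac2N\sum_i\mathcal E_i+\frac C{N\sqrt T}\sum_{t\in\mathcal T}n_t\|e_t\|^2\le C\omega_{NT}.
$$
Only $O(N\omega_{NT})=o(N)$ units of $\mathcal I_0$ can have $\|\vartheta_i\|>1$. Remove them to form $\mathcal I$, and multiply the bound by $\sqrt T/\mu$. ∎

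### A.5 Proof of Proposition 2

(i) Since $\|\hat F\|=\sqrt r\,T$,
$$
T^{-1}\sum_tt^{-\delta}\|\hat f_t-f_{0t}\|^2\ge T^{1-\delta}\big(\sqrt r-\|F_0\|/T\big)^2.
$$
The limit $\int_0^1\|W\|^2$ of $\|F_0\|^2/T^2$ is a weighted sum of independent chi-squared variables, so it has no atom at $r$. The right side therefore diverges in probability.

(ii) Draw the signs independently and uniformly. Consider an odd $i\in(T/2,T]$, write $x_{it}=(X_t,Y_t)'$, and let $n=\lfloor\sqrt T\rfloor$. Let $G_i$ be the event
$$
\min_{n\le t\le T}X_t\ge\sqrt n,\qquad\max_{t\le n}|Y_t|\le2\sqrt n,\qquad\max_{t\le T}|Y_t|\le2\sqrt T.
$$
By Kolmogorov's inequality, the conditions on $Y$ hold with probability at least $1/2$. By the reflection principle, the condition on $X$ has probability at least $P(Z\ge2)P(|Z|\le\sqrt{n/T})$, with $Z$ standard normal. Thus $P(G_i)\ge cT^{-1/4}$.

On $G_i$, the two candidate indices $X_t\pm Y_t/\sqrt i$ differ by at most $C\sqrt{n/T}$ for $t\le n$. Both exceed $\sqrt n-3$ afterwards. For the logit link, $\sqrt\Psi$ and $\sqrt{1-\Psi}$ are Lipschitz. The Hellinger affinity of the two conditional laws of $(y_{it})_t$ is therefore at least
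$$
(1-Cn/T)^n(1-e^{3-\sqrt n})^T\ge c.
$$

Let $\pi_i$ be the posterior probability of $s_i=1$ given the data and $F_0$. The affinity equals $2E[\sqrt{\pi_i(1-\pi_i)}\mid(x_{it})_t]$. Jensen's inequality then gives $E\pi_i(1-\pi_i)\ge cT^{-1/4}$. The $\pi_i$ of odd units are independent. By Chebyshev's inequality, $\sum_i\pi_i(1-\pi_i)\ge cT^{3/4}$ w.p.a.1, where the sum runs over the units under consideration.

For any value $\hat\beta_i=(a,b)'$, one of the two signs forces
$$
\|D_TQ_i'(\hat\alpha_i-\alpha_{0i})\|^2\ge\sqrt T/8, \tag{A.5}
$$
whatever $\hat\lambda_i$ is. If $a\le1/2$, the left side is at least $\sqrt T(a-1)^2$ for either sign. If $a>1/2$, projection on the direction $(-s_i/\sqrt i,1,0)'$, which is orthogonal to $\alpha_{0i}$, bounds it below by $T^{3/2}(b-s_ia/\sqrt i)^2/2$. This is at least $\sqrt T/8$ for one sign.

Given the data and $F_0$, the signs are independent, and the unfavorable sign has probability at least $\pi_i(1-\pi_i)$. So w.p.a.1 at least $cT^{3/4}$ units satisfy (A.5), and the first average in (3) is at least $cT^{1/4}$.

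Conditional on the signs, the failure probability thus tends to zero in mean. It tends to zero almost surely along a subsequence, which supplies the required fixed sign sequence. ∎
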